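\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pb}{\overline P}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
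\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Scat}{Scat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Landau-Ginzburg potentials without optimized seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Landau-Ginzburg potentials of Gross-Hacking-Keel-Kontsevich through projective representations of Jacobian algebras when no optimized seed exists. For every ice quiver, the exponents of the potential are dimension vectors of quotients of truncated projectives. If the mutable part has a reddening sequence, then for a general Jacobian algebra these quotients determine the tropicalized potential exactly. We also find the precise condition under which the formula of Labardini-Fragoso and de Laporte holds in this case. The main step is a proof, for quivers with a reddening sequence, of Fei's conjecture that theta functions and generic cluster characters have the same Newton polytopes.
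\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An ice quiver $Q$ determines two cluster varieties $\mathcal A$ and $\mathcal X$. Letting the frozen variables vanish gives a partial compactification $\overline{\mathcal A}$, to which Gross-Hacking-Keel-Kontsevich \cite{GHKK} attach a Landau-Ginzburg potential $W=\sum_\ell W_\ell$ on $\mathcal X$. It has one theta function $W_\ell$ for each frozen vertex $\ell$. When the theta functions form a basis of $\mathcal O(\mathcal A)$, the tropicalization of $W$ selects from them a basis of $\mathcal O(\overline{\mathcal A})$. This was shown in \cite{GHKK} assuming that each frozen vertex has an \emph{optimized seed}, that is, a seed in which it is a sink. Cheung-Magee-Mandel-Muller \cite{CMMM} have since removed that assumption.

When optimized seeds exist, $W$ was computed by Labardini-Fragoso and de Laporte. Let $\Gamma$ be the mutable part of $Q$, let $Q^\ell$ be the full subquiver on $\Gamma$ and $\ell$, and put $y_i=X_i^{-1}$. The \emph{dual $F$-polynomial} of a representation $M$ is
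$$F^\vee_M=\sum_d\chi(\Gr^d(M))\,y^d,$$
where $\Gr^d(M)$ is the variety of quotients of dimension vector $d$. Let $P(\ell)$ be the indecomposable projective at $\ell$ over the Jacobian algebra of a potential $S$ on $Q^\ell$. For non-degenerate $S$, their result \cite[Theorem 6.5]{LdL} is
\begin{equation}\label{eq:LdL}
W_\ell=F^\vee_{P(\ell)}-1 .
\end{equation}

Our purpose is to find out what remains of \eqref{eq:LdL} without an optimized seed. The arrows at $\ell$ can be prescribed freely, so this is a question about all theta functions, whereas optimized seeds account only for cluster monomials. The relevant module turns out to be the largest quotient $\Pb(\ell)$ of $P(\ell)$ that is one-dimensional at $\ell$. Our first result has no hypotheses.

\begin{Thm}[Theorem \ref{thm:support}]
For every ice quiver and every potential $S$ on $Q^\ell$, each exponent of $W_\ell$ is the dimension vector of a quotient of $\Pb(\ell)$.
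\end{Thm}

As a consequence, all theta functions of a quiver that admits a Jacobi-finite potential are Laurent polynomials (Corollary \ref{cor:support}). The main result is the following. In it, $S$ is called general if the coefficients of the cycles passing once through $\ell$ lie in a certain dense open set.

\begin{Thm}[Theorems \ref{thm:main} and \ref{thm:difference}]
Suppose that $\Gamma$ has a reddening sequence and that $S|_\Gamma$ is non-degenerate. The arrows at $\ell$ are arbitrary.
\begin{enumerate}
\item If $S$ is general, then $W_\ell$ and $F^\vee_{\Pb(\ell)}-1$ have the same Newton polytope, hence the same tropicalization.
\item The module $P(\ell)$ is finite-dimensional and satisfies \eqref{eq:LdL} if and only if $\End P(\ell)=\CC$.
\item The difference $F^\vee_{\Pb(\ell)}-1-W_\ell$ is a sum of theta functions whose coefficients are Euler characteristics of explicit moduli spaces of stable modules. It vanishes if $S$ is non-degenerate and $Q^\ell$, with $\ell$ unfrozen, has a reddening sequence.
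\end{enumerate}
\end{Thm}

For (1) and (2), a reddening sequence is needed only on the mutable support of $\Pb(\ell)$. In an optimized seed this support is empty, so the hypothesis of \cite{LdL} is a special case (Corollary \ref{cor:allseeds}). The two obvious strengthenings are false. For the Kronecker quiver, $1+W_\ell$ need not be the dual $F$-polynomial of any module. For the Markov quiver, which has no reddening sequence, (1) and (2) can fail for every potential.

Part (1) rests on the next statement. It proves the theta function half of a conjecture of Fei \cite[Conjecture 1.14]{F2} for all quivers with a reddening sequence.

\begin{Thm}[Theorem \ref{thm:newton}]
For a quiver with a reddening sequence and a non-degenerate potential, the theta function and the generic cluster character with the same $g$-vector have the same Newton polytope.
\end{Thm}

The closest earlier results that we know of are these. Fei \cite[Theorem 1.15]{F2} identified the tropical pairing for generic characters in the mutation-acyclic case and when one argument is reachable. The valuative independence of theta functions \cite{CMMM} gives one inclusion of polytopes. Fei-Liu \cite{FL} obtain that inclusion for the triangular basis, and prove equality in the directions lying in the closure of the $g$-vector fan. We do not treat the triangular basis. To get the opposite inclusion in all directions, we show that the generic characters of any finite-dimensional Jacobian algebra are themselves valuatively independent (Theorem \ref{thm:indep}).

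The first section fixes notation. The second section proves the valuative independence of generic characters. In the third section we unfreeze $\ell$ and bound the exponents of $W_\ell$. The fourth section compares Newton polytopes, and the fifth applies the comparison to Landau-Ginzburg potentials. The counterexamples are in the last section.

\section{Background on Jacobian algebras and theta functions}

\subsection{Representations and stability}\label{ss:stability}

We work over $\CC$ with the conventions of \cite{DWZ,LdL}. Quivers have no loops or $2$-cycles, and paths are composed like functions. For a quiver $\Gamma$ with vertices $1,\dots,n$, the skew-symmetric matrix $B$ has entries $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. The completed Jacobian algebra of a potential $S$ is $\Lambda=\Lambda(\Gamma,S)$, and $P(i)=\Lambda e_i$. Finite-dimensional $\Lambda$-modules are the nilpotent representations satisfying the relations $\partial_aS=0$. We write $\hom=\dim\Hom$ and $|d|=\sum_id_i$. If $M$ is an infinite-dimensional quotient of a finitely generated projective, $F_M^\vee$ is a power series.

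For $v\in\R^n$ put $v(M)=v\cdot\dv M$. A module $V$ is \emph{$v$-semistable} if $v(V)=0$ and $v\le0$ on its submodules. A point of $\R^n$ is \emph{generic} if it is orthogonal to no non-zero integer vector. A point is \emph{generic in $d^\perp$} if the integer vectors orthogonal to it are exactly those proportional to $d$.

Let $M$ be finite-dimensional. The submodules on which $v$ is maximal are closed under sums and intersections. So there is a smallest one $N^-$ and a largest one $N^+$. Maximality gives:
\begin{itemize}
\item[(S1)] $v>0$ on non-zero quotients of $N^-$, and $v\ge0$ on quotients of $N^+$;
\item[(S2)] $v<0$ on non-zero submodules of $M/N^+$;
\item[(S3)] $v\le 0$ on submodules of $M/N^-$, with equality only for submodules of $N^+/N^-$.
\end{itemize}
In particular $N^+/N^-$ is $v$-semistable. For generic $v$ we have $N^-=N^+$. Hence the Newton polytope $\Newt F^\vee_M$ is the convex hull of the dimension vectors of quotients of $M$, and its vertices have coefficient $1$; see \cite{BKT,F1}.

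\subsection{General presentations}

Following \cite{DF}, a \emph{presentation of weight} $g\in\Z^n$ is a map
$$f:P^{-1}=\bigoplus_iP(i)^{[-g_i]_+}\longrightarrow P^0=\bigoplus_iP(i)^{[g_i]_+}.$$
We write $M_f=\coker f$. Suppose that $\Lambda$ is finite-dimensional. We fix a dense open set $U_g\subseteq\Hom(P^{-1},P^0)$ on which $\dv M_f$ and $F_g:=F^\vee_{M_f}$ are constant, and which has the following property.
\begin{itemize}
\item[(G)] Let $f\in U_g$ and let $N'\subseteq N\subseteq M_f$ be submodules. There are a smooth variety $Z$, a morphism $\pi:Z\to U_g$, a family of flags of submodules $N'_z\subseteq N_z\subseteq M_{\pi(z)}$ of constant dimensions, and a point $z_0$ over $f$, such that the flag at $z_0$ is the given one and $d\pi_{z_0}$ is surjective.
\end{itemize}
To obtain (G), stratify the finitely many relative varieties of flags into smooth pieces, and use generic smoothness to shrink $U_g$ until each piece is smooth over it. Taking the union of the translates of $U_g$, we may assume that it is stable under $\Aut P^{-1}\times\Aut P^0$.

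\subsection{Scattering diagrams}

Our reference is \cite[Sections 1 and 3]{GHKK}, with principal coefficients $y_i$. We use the inverses $z_i$ of the cluster variables and put $\hat y^d=y^dz^{Bd}$.

A \emph{wall} is a cone of codimension one in $\R^n$, contained in $\beta^\perp$ for a primitive $\beta\in\N^n$, together with a power series $\varphi$ in $\hat y^\beta$ with constant term $1$. Crossing it in the direction of decreasing $\beta$ acts by $z^p\mapsto z^p\varphi^{\,p\cdot\beta}$. The wall is \emph{incoming} if it contains $B\beta$, and \emph{outgoing} otherwise. A scattering diagram is \emph{consistent} if loops act trivially. The \emph{cluster scattering diagram} $\mathfrak D_\Gamma$ is the consistent diagram, unique up to equivalence, made of the walls $(e_i^\perp,1+\hat y_i)$ and outgoing walls. We always argue modulo a power of the ideal generated by the $y_i$, so that there are finitely many walls.

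For a consistent diagram, $g\in\Z^n$ and generic $\theta$, let $\vartheta_{g,\theta}$ be the sum of the final monomials of the broken lines with initial monomial $z^g$ and endpoint $\theta$. It is $z^g$ times a power series in $\hat y$ with constant term $1$, and it satisfies:
\begin{itemize}
\item[(T1)] wall-crossing from $\theta$ to $\theta'$ takes $\vartheta_{g,\theta}$ to $\vartheta_{g,\theta'}$ \cite[Theorem 3.5]{GHKK};
\item[(T2)] for $d\ne0$, the monomial $z^g\hat y^d$ does not occur in $\vartheta_{g,\theta}$ if $\theta$ is close to $g+Bd$.
\end{itemize}
For (T2), note that the last segment of such a broken line would lie on the ray $\theta+\R_{\ge0}(g+Bd)$, which meets no wall. For $\theta$ in the negative orthant we write $\vartheta_{g,\theta}=z^g\Theta_g(\hat y)$. Unless we say otherwise, $\Theta_g$ refers to $\mathfrak D_\Gamma$; its coefficients are then non-negative.

Let $\Gamma_I$ be the full subquiver on a set $I$ of vertices. Setting $y_j=0$ for $j\notin I$ turns $\mathfrak D_\Gamma$ into the pullback of $\mathfrak D_{\Gamma_I}$; see \cite{Mu}. Projecting broken lines gives
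\begin{equation}\label{eq:restrict}
\Theta_g\big|_{y_j=0\ (j\notin I)}=\Theta^{\Gamma_I}_{g|_I}.
\end{equation}

A potential $S$ gives another consistent diagram, the \emph{stability scattering diagram} of Bridgeland \cite{Br}; see \cite{Na,Mo,CMQ} for completed Jacobian algebras. For primitive $d$ and $\theta$ generic in $d^\perp$, the coefficient of $\hat y^d$ in its wall function at $\theta$ is the Euler characteristic of the moduli space of $\theta$-stable $\Lambda$-modules of dimension vector $d$.

A \emph{reddening sequence} is a sequence of mutations after which all $c$-vectors are non-positive. We use this notion only through the following known facts.

\begin{prop}\label{prop:known}
Suppose that $\Gamma$ has a reddening sequence and that $S$ is non-degenerate.
\begin{enumerate}
\item The algebra $\Lambda$ is finite-dimensional, and the stability scattering diagram is equivalent to $\mathfrak D_\Gamma$.
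\item For each $g$ there is a finite expansion $\Theta_g=\sum_{c\in\N^n}\lambda_c\,y^cF_{g+Bc}$ with $\lambda_0=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite[Section 1.2]{Qi} and \cite{Mo}. By \cite[Proposition 0.14]{GHKK}, the function $z^g\Theta_g(\hat y)$ lies in the upper cluster algebra with invertible principal coefficients. The generic characters $y^cz^hF_h(\hat y)$, for $c,h\in\Z^n$, form a basis of this algebra by \cite[Theorems 1.2.1 and 1.2.3]{Qi} and \cite[Theorem 1.3]{Pl}. All these elements are homogeneous for the grading $\deg z_i=e_i$, $\deg y_i=-Be_i$. So only terms with $h=g+Bc$ occur in the expansion of $z^g\Theta_g(\hat y)$. Since $\Theta_g$ and all $F_h$ have constant term $1$, the only minimal $c$ with $\lambda_c\ne0$ is $c=0$, and $\lambda_0=1$.
\end{proof}

\subsection{Landau-Ginzburg potentials and truncated projectives}\label{ss:LG}

Let $Q$ be an ice quiver with mutable part $\Gamma$, let $\ell$ be a frozen vertex, and define $g\in\Z^n$ by
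$$g_k=\#\{\ell\to k\}-\#\{k\to\ell\}.$$
The summand $W_\ell$ is the theta function on $\mathcal X$ with initial monomial $y_\ell$; see \cite[Section 9]{GHKK} and \cite[Section 1.2]{CMMM}. In the coordinates $y_i=X_i^{-1}$ of the chart of $Q$, this means
$$W_\ell=y_\ell\,\Theta_g(y_1,\dots,y_n).$$
A priori it is a power series. If $\ell$ is a sink, then $g\le0$ and $W_\ell=X_\ell^{-1}$. Theta functions are compatible with mutation, so the definition agrees with the one in \cite{LdL} whenever an optimized seed exists.

Let $a_i$ be the arrows of $Q^\ell$ ending at $\ell$, and $b_j$ those starting at $\ell$. Up to cyclic equivalence, a potential on $Q^\ell$ has the form
$$S=S|_\Gamma+\sum_{i,j}a_if_{ij}b_j+(\text{cycles passing at least twice through }\ell),$$
where the $f_{ij}$ are series of paths in $\Gamma$. Right multiplication by $(f_{ij})$ is a presentation $f_S$ of weight $g$ over $\Lambda(\Gamma,S|_\Gamma)$. Every presentation arises in this way.

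The \emph{truncated projective} $\Pb(\ell)$ is the projective at $\ell$ over the quotient of $\Lambda(Q^\ell,S)$ by the closed ideal generated by the $a_i$. Its non-zero finite-dimensional quotients are exactly those quotients of $P(\ell)$ that are finite-dimensional and one-dimensional at $\ell$.

\begin{lemma}\label{lem:radical}
Let $M=\coker f_S$. Then $\rad\Pb(\ell)=M$, so $F^\vee_{\Pb(\ell)}=1+y_\ell F^\vee_M$. If $M$ is finite-dimensional and $\End P(\ell)=\CC$, then $P(\ell)=\Pb(\ell)$ and the map $\Hom(f_S,M)$ is surjective.
\end{lemma}

\begin{proof}
Modulo the $a_i$, the Jacobian relations are those of $S|_\Gamma$ together with $\sum_jf_{ij}b_j=0$. This proves the first claim. If $\End P(\ell)=\CC$, then $P(\ell)$ is one-dimensional at $\ell$, so it equals $\Pb(\ell)$.

Suppose that a non-zero linear form $(\alpha_i)$ on $\Hom(P^{-1},M)=\bigoplus_iM_{t(a_i)}$ vanishes on the image of $\Hom(f_S,M)$. Extend $M$ to $Q^\ell$ by placing $\CC e\oplus\CC e'$ at $\ell$. Let $b_j$ send $e$ to the $j$-th generator of $M$ and kill $e'$, and let $a_i$ act as $\alpha_i(-)e'$. All products $b_ja_i$ act as zero, and so do $\sum_jf_{ij}b_j$ and $\sum_ia_if_{ij}$. The Jacobian relations therefore hold. We obtain a quotient of $P(\ell)$ that is two-dimensional at $\ell$, so $\End P(\ell)\ne\CC$.
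\end{proof}

\section{Behavior of general presentations under change of stability}

In this section $\Lambda=\Lambda(\Gamma,S)$ is any finite-dimensional Jacobian algebra, and modules are finite-dimensional. Neither non-degeneracy nor a reddening sequence is assumed.

\begin{thm}\label{thm:indep}
Let $g\in\Z^n$ and let $v\in\R^n$ be generic. The Laurent polynomials $y^cF_{g+Bc}$, for $c\in\Z^n$, have pairwise distinct $v$-minimal exponents. Hence the Newton polytope of a finite linear combination of them is the convex hull of the Newton polytopes of its non-zero terms.
\end{thm}

\begin{remark}
The analogue for theta functions is due to \cite{CMMM}, with a proof by broken lines. Our proof extends to arbitrary $v$ the principle, due to Plamondon \cite{Pl}, that a generic object is determined by its index in any seed. The use of a top Chern class to detect subrepresentations goes back to Crawley-Boevey \cite{CB}, and the framed moduli spaces below are of the kind studied by Engel-Reineke \cite{ER}.
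\end{remark}

For a bounded complex $R$ of projectives, put $H^j(R,V)=\Hom_{D^b(\Lambda)}(R,V[j])$. Its class $[R]\in\Z^n$ is normalized by $[P(i)]=e_i$, so that $[R]\cdot\dv V=\sum_j(-1)^j\dim H^j(R,V)$. We regard a presentation of weight $g$ as a complex $C$ in degrees $-1,0$, of class $g$.

\begin{lemma}\label{lem:complex}
Let $M=H^0(C)$, let $N\subseteq M$ be a submodule, and let $L=M/N$. There are a complex of projectives $C_N$ in degrees $-2,-1,0$ and a map $C_N\to C$ with the following properties.
\begin{enumerate}
\item The class of $C_N$ is $g+B\dv L$.
\item The induced map on $H^0$ is the inclusion $N\to M$. In particular $H^0(C_N,V)=\Hom(N,V)$.
\item There are an isomorphism $H^2(C_N,V)\cong\Hom(V,L)^*$ and an exact sequence
$$H^1(C,V)\longrightarrow H^1(C_N,V)\longrightarrow\Ext^1(V,L)^*,$$
both natural in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard self-dual complex of a potential (compare \cite{Gi}). Let $K(L,V)$ be
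$$\bigoplus_i\Hom_\CC(L_i,V_i)\xrightarrow{d^0}\bigoplus_a\Hom_\CC(L_{t(a)},V_{h(a)})\xrightarrow{d^1}\bigoplus_a\Hom_\CC(L_{h(a)},V_{t(a)})\xrightarrow{d^2}\bigoplus_i\Hom_\CC(L_i,V_i).$$
The trace pairs $K^j(L,V)$ perfectly with $K^{3-j}(V,L)$. We set $(d^0\phi)_a=a_V\phi-\phi a_L$. We let $(d^1\xi)_a$ be the off-diagonal block of $\partial_aS$, evaluated on the extension of $L$ by $V$ with off-diagonal blocks $\xi$. Finally, $d^2$ is the transpose of the map $d^0$ of $K(V,L)$.

Clearly $d^1d^0=0$, and the cohomology in degrees $0$ and $1$ is $\Hom(L,V)$ and $\Ext^1_\Lambda(L,V)$. For $\xi\in K^1(L,V)$ and $\zeta\in K^1(V,L)$, both $\langle d^1\xi,\zeta\rangle$ and $\langle\xi,d^1\zeta\rangle$ equal the second derivative of $\tr S$ at $V\oplus L$ in the directions $\xi,\zeta$. This is a finite sum, by nilpotency. Hence $K(L,V)$ is a complex dual to $K(V,L)$. Its cohomology in degrees $2$ and $3$ is $\Ext^1(V,L)^*$ and $\Hom(V,L)^*$.

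Everything is natural in $V$, so $K(L,V)=\Hom(K,V)$ for a complex of projectives $K$ in degrees $-3,\dots,0$. Counting terms gives $[K]=-B\dv L$. Taking $V$ injective gives $H^0(K)=L$ and $H^{-1}(K)=0$.

Lift $M\to L$ to a map $C\to K$, and complete it to a triangle $C_N\to C\to K\to C_N[1]$. Then $C_N$ lives in degrees $-2,\dots,1$, with $H^0(C_N)=N$ and $H^1(C_N)=0$. Its last differential splits, so the term of degree $1$ can be removed. This gives (1) and (2), and (3) is part of the long exact sequence of the triangle.
\end{proof}

Now let $v\in\R^n$ be arbitrary. For each $g$ fix $f\in U_g$, and let $N^-\subseteq N^+$ be the submodules of $M=M_f$ from Section \ref{ss:stability}. Put
$$G=N^+/N^-,\qquad\gamma=\dv G,\qquad h_v^\pm(g)=g+B\dv(M/N^\pm).$$
Thus $h_v^-(g)=h_v^+(g)+B\gamma$. Since $B$ is skew-symmetric, $h^-_v(g)\cdot\gamma=h^+_v(g)\cdot\gamma$. Let $\rep_\gamma$ be the variety of $\Lambda$-modules of dimension vector $\gamma$, with its action of $\GL_\gamma$. The next proposition says that $G$ moves in a large family.

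\begin{prop}\label{prop:dimension}
The dimension of $\rep_\gamma$ at $G$ is at least $\dim\GL_\gamma-h_v^-(g)\cdot\gamma$.
\end{prop}

\begin{proof}
Write $N=N^+$ and $L=M/N$, with maps $\iota:N\to M$ and $q:M\to L$. By (S1)--(S3),
\begin{equation}\label{eq:vanish}
\Hom(N,L)=\Hom(N^-,L)=\Hom(G,L)=\Hom(N^-,G)=0 .
\end{equation}
Apply (G) to $N^-\subseteq N\subseteq M$ and let $T=T_{z_0}Z$. A vector $\tau\in T$ gives a first-order deformation of the flag. It therefore gives self-extension classes $\kappa_M(\tau)$, $\kappa_N(\tau)$, $\kappa_G(\tau)$, which are linear in $\tau$ and compatible with the maps $N\to M$ and $N\to G$.

The space $\Ext^1(M,V)$ embeds in $H^1(C,V)$, which is a quotient of $\Hom(P^{-1},V)$. Up to sign, the image of $\kappa_M(\tau)$ in $H^1(C,M)$ is represented by $d\pi(\tau):P^{-1}\to P^0$ followed by $P^0\to M$. Since $d\pi$ is surjective, so is $T\to H^1(C,M)$.

\emph{Step 1: the map $\iota^*:\Ext^1(M,L)\to\Ext^1(N,L)$ is zero.}
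The map $H^1(C,M)\to H^1(C,L)$ is surjective. So every class in $\Ext^1(M,L)$ has the form $q_*\kappa_M(\tau)$. We have $\iota^*q_*\kappa_M(\tau)=q_*\iota_*\kappa_N(\tau)=0$.

\emph{Step 2: the composite $T\to\Ext^1(N,N)\to H^1(C_N,N)$ is surjective.}
Let $\xi\in H^1(C_N,N)$. By naturality in Lemma \ref{lem:complex}(3), the image of $\iota_*\xi$ in $\Ext^1(M,L)^*$ lies in the image of the transpose of $\iota^*$. It vanishes by Step 1. Hence $\iota_*\xi$ comes from $H^1(C,M)$, and is the image of $\kappa_M(\tau)$ for some $\tau$. As $\iota^*\kappa_M(\tau)=\iota_*\kappa_N(\tau)$, the class $\xi$ and the image of $\kappa_N(\tau)$ have the same image in $H^1(C_N,M)$. They are equal, because $H^0(C_N,L)=\Hom(N,L)=0$.

\emph{Step 3: conclusion.}
The map $H^1(C_N,N)\to H^1(C_N,G)$ is surjective, because $H^2(C_N,N^-)=\Hom(N^-,L)^*=0$. By Step 2, the composite $T\to\Ext^1(G,G)\to H^1(C_N,G)$ is surjective. Lemma \ref{lem:complex} and \eqref{eq:vanish} give $H^0(C_N,G)=\End G$ and $H^2(C_N,G)=0$. Therefore
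$$\operatorname{rank}\kappa_G\ \ge\ \dim H^1(C_N,G)=\hom(G,G)-h_v^+(g)\cdot\gamma .$$
Shrink $Z$ so that it is irreducible and the family of subquotients is trivial as a graded vector bundle. We get a morphism $\GL_\gamma\times Z\to\rep_\gamma$ with smooth source. Its differential at $(1,z_0)$ has rank equal to the dimension $\dim\GL_\gamma-\hom(G,G)$ of the orbit of $G$, plus $\operatorname{rank}\kappa_G$. Its image contains $G$ and has at least this dimension.
\end{proof}

\begin{prop}\label{prop:wall}
If $h_v^-(g_1)=h_v^-(g_2)$, then $h_v^+(g_1)=h_v^+(g_2)$.
\end{prop}

\begin{proof}
Let $h=h_v^-(g_1)$, and use the index $j=1,2$ for the objects attached to $g_j$. We show that $G_2$ has a submodule of dimension vector $\gamma:=\gamma_1$. By symmetry this gives $\gamma_1=\gamma_2$, which suffices. We may assume $\gamma\neq0$.

\emph{Two complexes of injectives.}
Take the complexes of Lemma \ref{lem:complex} for $N_j^-\subseteq M_j$. Both have class $h$. After adding contractible complexes, they have the same term $\bigoplus_iP(i)^{r_i}$ in degree $-2$. Apply the Nakayama functor $\nu$ to obtain complexes of injectives
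$$J\xrightarrow{\ \partial_j\ }J_j'\longrightarrow J_j''.$$
Recall that $\Hom(V,\nu P)=\Hom(P,V)^*$. Lemma \ref{lem:complex}(3) and Yoneda's lemma then give $\ker\partial_j\cong M_j/N_j^-$. By Lemma \ref{lem:complex}(2), the cokernel of $\Hom(V,J_j')\to\Hom(V,J_j'')$ is $\Hom(N_j^-,V)^*$. By (S1), it vanishes if $V$ is $v$-semistable.

\emph{A common moduli space.}
Consider pairs $(V,\phi)$, where $V$ is a $v$-semistable module of dimension vector $\gamma$, and $\phi:V\to J$ is a map such that $v<0$ on all non-zero submodules of $\ker\phi$. We have $\Hom(V,J)=\bigoplus_i(V_i^*)^{r_i}$. So a pair is a module of dimension vector $(\gamma,1)$ over the finite-dimensional algebra obtained from $\Lambda$ by adding a vertex $\infty$ and $r_i$ arrows $i\to\infty$.

For small $\varepsilon>0$, give the vertex $i$ the weight $v_i+\varepsilon$, and give $\infty$ the weight $-\varepsilon|\gamma|$. The proper non-zero subobjects are of two kinds:
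\begin{itemize}
\item $(V',\CC)$ with $V'\subsetneq V$, of weight $v(V')-\varepsilon\dim(V/V')$;
\item $(V',0)$ with $0\ne V'\subseteq\ker\phi$, of weight $v(V')+\varepsilon\dim V'$.
\end{itemize}
These weights are never zero, and they are all negative exactly for our pairs. A nearby rational weight vanishing on $(\gamma,1)$ has the same properties. By \cite[Propositions 4.3 and 5.3]{Ki}, the pairs have a projective fine moduli space $\mathcal H$, with universal pair $(\mathcal V,\phi)$. It is the quotient of an open subset of $\rep_\gamma\times\CC^{r\cdot\gamma}$ by a free action of $\GL_\gamma$.

\emph{Two bundles with the same Chern classes.}
By the surjectivity noted above,
$$\mathcal K_j=\ker\big(\Hom_\Lambda(\mathcal V,J_j')\to\Hom_\Lambda(\mathcal V,J_j'')\big)$$
is a vector bundle on $\mathcal H$. Its class in the Grothendieck group of vector bundles is $\sum_i(r_i-h_i)[\mathcal V_i^*]$, which does not depend on $j$. So $\mathcal K_1$ and $\mathcal K_2$ have the same rank $\rho=(r-h)\cdot\gamma$ and the same Chern classes.

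The section $s_j=\partial_j\phi$ of $\mathcal K_j$ vanishes at $(V,\phi)$ exactly when $\phi$ maps into $M_j/N_j^-$. In that case $v(\im\phi)\le0$ by (S3), so $v(\ker\phi)\ge0$ and $\phi$ is injective. Then $v(\im\phi)=0$, and $\im\phi\subseteq G_j$ by (S3). It is therefore enough to show that $s_2$ has a zero.

The same description shows that $s_1$ vanishes at exactly one point $p$, given by the inclusion $G_1\to J$. By Proposition \ref{prop:dimension},
$$\dim_p\mathcal H=\dim_{G_1}\rep_\gamma+r\cdot\gamma-\dim\GL_\gamma\ \ge\ \rho .$$
Choose an irreducible closed subvariety $\mathcal H'\subseteq\mathcal H$ of dimension $\rho$ through $p$. The zero set of $s_1$ on $\mathcal H'$ is non-empty and finite, so $c_\rho(\mathcal K_1)\cap[\mathcal H']$ has positive degree \cite[Proposition 14.1]{Fu}. Hence $c_\rho(\mathcal K_2)\cap[\mathcal H']\neq0$, and $s_2$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
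Since $v$ is generic, $h_v^-=h_v^+=:h_v$. We claim that $h_v$ is injective. Suppose that $h_v(g_1)=h_v(g_2)$, and let $v(s)=v+s(1,\dots,1)$. For $s'$ slightly smaller than $s$, the only submodule maximizing $v(s')$ is the submodule $N^-$ for $v(s)$. For $s'$ slightly larger it is $N^+$. For large $s'$ it is the whole module.

Choose $0<s_1<\dots<s_k$, with $k\ge1$, including all positive values of $s$ at which $M_1$ or $M_2$ has more than one maximizing submodule. On $g_1$ and on $g_2$ we then have
$$h_v=h^-_{v(s_1)},\qquad h^+_{v(s_i)}=h^-_{v(s_{i+1})},\qquad h^+_{v(s_k)}=\mathrm{id}.$$
Applying Proposition \ref{prop:wall} $k$ times gives $g_1=g_2$.

Let $d(g')$ be the $v$-minimal exponent of $F_{g'}$, so that $h_v(g')=g'+Bd(g')$. The $v$-minimal exponent of $y^cF_{g+Bc}$ is $e=c+d(g+Bc)$, and $g+Be=h_v(g+Bc)$. By the claim, $e$ determines $g+Bc$. It therefore determines $c=e-d(g+Bc)$.

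Thus no cancellation occurs at the $v$-minimal exponent of a linear combination. The last assertion follows, since generic vectors are dense.
\end{proof}

\section{Behavior of theta functions under unfreezing a vertex}

We return to the notation of Section \ref{ss:LG}. This section proves the following result, in which $S$ may be degenerate and $\Pb(\ell)$ may be infinite-dimensional.

\begin{thm}\label{thm:support}
Let $S$ be any potential on $Q^\ell$. If $y_\ell y^d$ occurs in $W_\ell$, then $\Pb(\ell)$ has a quotient of dimension vector $(d,1)$.
\end{thm}

\begin{remark}
The proof combines theorems of Davison-Mandel \cite{DMa} and Davison-Meinhardt \cite{DMe}. The idea of describing a consistent diagram by its values near the points $Bd$ is due to Kontsevich-Soibelman \cite{KS}; see also \cite{AB}.
\end{remark}

\subsection{Theta functions as wall functions}

Regard all vertices of $Q^\ell$ as mutable, and let $\mathfrak E$ be a consistent diagram for $Q^\ell$ in $\R^n\times\R$. Assume that modulo $y_\ell$ it is the pullback of a consistent diagram $\mathfrak E_0$ for $\Gamma$. For generic $\theta\in\R^n$ and $d\in\N^n$, the point
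$$\theta^d=(\theta,-\theta\cdot d)$$
is generic in $(d,1)^\perp$. Let $c_d(\theta)$ be the coefficient of $\hat y^{(d,1)}$ in the wall function of $\mathfrak E$ at $\theta^d$.

\begin{lemma}\label{lem:linear}
For generic $\theta$ in the negative orthant,
$$\sum_dc_d(\theta)\,y^d=\sum_d\alpha_d\,y^d\,\Theta^{\mathfrak E_0}_{g+Bd},$$
where $\alpha_d=c_d(\theta')$ for any generic $\theta'$ close to $g+Bd$. If $\mathfrak E$ has no incoming wall in $(d,1)^\perp$, then $\alpha_d=0$. In particular, for $\mathfrak E=\mathfrak D_{Q^\ell}$ the sum is $\Theta_g$.
\end{lemma}

\begin{proof}
Work modulo $y_\ell^2$. For any generic $\theta$, going down the line $\{\theta\}\times\R$ sends $z_\ell$ to $z_\ell(1+\Phi_\theta)$, where $\Phi_\theta=\sum_dc_d(\theta)\hat y^{(d,1)}$. Join the lines over $\theta$ and $\theta'$ by two horizontal paths, one very high and one very low. These cross only walls pulled back from $\mathfrak E_0$, and such walls fix $z_\ell$. By consistency, wall-crossing in $\mathfrak E_0$ takes $\Phi_\theta$ to $\Phi_{\theta'}$.

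Divide by $y_\ell$ and set $z_\ell=1$. At one point $\theta$ we can expand, order by order,
$$\sum_dc_d(\theta)\,y^dz^{g+Bd}=\sum_d\alpha_d\,y^d\,\vartheta_{g+Bd,\theta}$$
with unique scalars $\alpha_d$. By (T1), this identity holds at every generic $\theta$. By (T2), the coefficient of $y^dz^{g+Bd}$ on the right is $\alpha_d$ when $\theta$ is close to $g+Bd$. This proves the formula.

For such $\theta$, the point $\theta^d$ is close to $(g+Bd,-g\cdot d)$, which is the image of $(d,1)$ under the matrix of $Q^\ell$. No outgoing wall in $(d,1)^\perp$ contains that point, which gives the remaining claims.
\end{proof}

Let $\theta$ be generic in the negative orthant, and let $E$ be a $\Lambda(Q^\ell,S)$-module of dimension vector $(d,1)$. The weight $\theta^d$ is negative on non-zero submodules that vanish at $\ell$, and positive on all other proper non-zero submodules. Hence
\begin{equation}\label{eq:cyclic}
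E\text{ is $\theta^d$-semistable}\iff E\text{ is generated by }E_\ell\iff E\text{ is a quotient of }\Pb(\ell).
\end{equation}

\subsection{Positive quantum diagrams}

In this subsection $B$ is the matrix of an arbitrary quiver. Consider the completed quantum torus over $\mathbb Q((t))$ with $Y^dY^e=t^{e\cdot Bd}Y^{d+e}$. For $j\in\Z$ put
$$\mathbb E_j(Y)=\prod_{r\ge0}\big(1+(-1)^jt^{j+2r+1}Y\big)^{(-1)^j}.$$
This is the Poincar\'e series of the free supercommutative algebra with one generator of weight $Y$ in each of the degrees $j+1,j+3,\dots$. A scattering diagram with values in the quantum torus is \emph{positive} if its function at each generic point $\theta$ of a wall has the form
\begin{equation}\label{eq:positive}
\prod_{d\perp\theta}\prod_j\mathbb E_j(Y^d)^{p_{d,j}},\qquad\text{with }\ p_d(\theta):=\sum_jp_{d,j}t^j\in\N[t^{\pm1}].
\end{equation}
The classical limit replaces $\mathbb E_j(Y^{k\beta})$, for primitive $\beta$, by $(1+(-1)^j\hat y^{k\beta})^{(-1)^jk}$. It preserves consistency. For primitive $d$, the coefficient of $\hat y^d$ in the limit is the value of $p_d(\theta)$ at $t=1$. We quote two results in this notation.

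\begin{itemize}
\item[(P1)] \cite[Theorem 2.15]{DMa}. Let $q=(q_d)$ be a family in $\N[t^{\pm1}]$ indexed by the non-zero dimension vectors. Place $\prod_j\mathbb E_j(Y^d)^{q_{d,j}}$ on the whole hyperplane $d^\perp$. The unique consistent diagram $\Scat(q)$ obtained by adding outgoing walls is positive. The lattice in loc.\ cit.\ is arbitrary, so we may also multiply $Y^d$ by a central variable $u$ in some of the initial factors. All wall functions are then products of factors $\mathbb E_j(u^aY^d)$ with $a\ge0$.

\item[(P2)] \cite[Theorems A and B]{DMe}, for the Serre subcategory of nilpotent representations. Let $S$ be a polynomial potential, and let $A$ be the Poincar\'e series of its cohomological Hall algebra, with $t$ recording the cohomological degree. For every $\theta$ there is a factorization $A=A_+A_\theta A_-$. The factors have constant term $1$, and their other terms have $\theta\cdot d>0$, $=0$ and $<0$, respectively. If $\theta$ is generic in a hyperplane, then $A_\theta$ has the form \eqref{eq:positive}, where $p_d(\theta)$ is the Poincar\'e polynomial of the BPS cohomology.
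\end{itemize}

By \cite[Section 3]{Br}, the middle factors $A_\theta$ form a consistent diagram, which we call $\mathfrak D^S$. It is positive by (P2). For primitive $d$, the moduli space of $\theta$-semistable representations of the quiver is smooth. The BPS cohomology is then dual to the compactly supported cohomology of the perverse sheaf of vanishing cycles of $\tr S$, restricted to the nilpotent locus. So $p_d(\theta)\neq0$ implies that there is a $\theta$-semistable $\Lambda$-module of dimension vector $d$. Also $p_{e_i}=1$.

We compare Laurent polynomials coefficientwise.

\begin{lemma}\label{lem:dominate}
\begin{enumerate}
\item A positive consistent diagram is equivalent to $\Scat(q)$, where $q_d=p_d(\theta)$ for any $\theta$ generic in $d^\perp$ and close to $Bd$.
\item If $0\le q'\le q$, then each polynomial $p_d(\theta)$ of $\Scat(q')$ is at most that of $\Scat(q)$.
\end{enumerate}
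\end{lemma}

\begin{proof}
(1) Suppose that the diagram built from the $q_d$ with $|d|<k$ agrees with the given one below degree $k$. Call its polynomials $p'_d$, and let $|d|=k$. Terms of degree $k$ are central modulo higher terms. Compare the two consistency conditions along a loop that crosses $d^\perp$ twice. This shows that $p_d-p'_d$ has the same value at all generic points of $d^\perp$. Only outgoing walls contribute to $p'_d$, so $p'_d$ vanishes near $Bd$, and the common value is $q_d$. Adding these hyperplanes gives agreement in degree $k$.

(2) Attach $u$ to the initial factors coming from $q-q'$, and apply (P1). By uniqueness, $u=1$ gives $\Scat(q)$ and $u=0$ gives $\Scat(q')$. The second specialization only deletes factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Long cycles of $S$ impose no condition on nilpotent representations of dimension vector $(d,1)$, so we may assume that $S$ is a polynomial. Let $q^0$ be $1$ on the unit vectors and $0$ elsewhere. The classical limit of $\Scat(q^0)$ is $\mathfrak D_{Q^\ell}$.

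Take a generic $\theta$ in the negative orthant. By Lemma \ref{lem:linear}, the polynomial $p_{(d,1)}(\theta^d)$ of $\Scat(q^0)$ is non-zero. By Lemma \ref{lem:dominate}(1) we have $\mathfrak D^S=\Scat(q)$ with $q\ge q^0$. By Lemma \ref{lem:dominate}(2), the polynomial $p_{(d,1)}(\theta^d)$ of $\mathfrak D^S$ is non-zero too. So there is a $\theta^d$-semistable module of dimension vector $(d,1)$, and \eqref{eq:cyclic} applies.
\end{proof}

\begin{coro}\label{cor:support}
Let $(\Gamma,S)$ be any quiver with potential and let $f$ be a presentation of weight $g$. Every exponent of $\Theta_g$ is the dimension vector of a quotient of $M_f$. In particular, if $\Gamma$ admits a potential with finite-dimensional Jacobian algebra, then every $\Theta_g$ is a polynomial.
\end{coro}

\begin{proof}
Adjoin a frozen vertex $\ell$ with arrows prescribed by $g$, and add $\sum a_if_{ij}b_j$ to $S$. Then apply Theorem \ref{thm:support} and Lemma \ref{lem:radical}.
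\end{proof}

\section{Newton polytopes of theta functions}

\begin{thm}\label{thm:newton}
Suppose that $\Gamma$ has a reddening sequence and that $S$ is a non-degenerate potential on $\Gamma$. Let $g\in\Z^n$.
\begin{enumerate}
\item We have $\Newt\Theta_g=\Newt F_g$, and both polynomials have coefficient $1$ at every vertex.
\item If $f$ is a presentation of weight $g$ such that $\Hom(f,M_f)$ is surjective, then $\Theta_g=F^\vee_{M_f}$.
\end{enumerate}
\end{thm}

In (2), the presentation is not assumed to be reachable by mutations.

\begin{proof}
Write $\Theta_g=\sum_c\lambda_cy^cF_{g+Bc}$ as in Proposition \ref{prop:known}. Theorem \ref{thm:indep} and Corollary \ref{cor:support} give, in this order, the inclusions
\begin{equation}\label{eq:inclusions}
c+\Newt F_{g+Bc}\ \subseteq\ \Newt\Theta_g\ \subseteq\ \Newt F_g\qquad\text{whenever }\lambda_c\neq0 .
\end{equation}
Taking $c=0$ proves that the polytopes are equal. Each vertex is the $v$-minimal exponent of $F_g$ for some generic $v$. If it occurred in another term, it would be $v$-minimal there too, contradicting Theorem \ref{thm:indep}. This proves (1).

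For (2), let $C$ be the complex given by $f$, and put $M=M_f$ and $m=\dv M$. The hypothesis says that $H^1(C,M)=0$. This is the normal space to the orbit of $f$ \cite{DF}, so the orbit is open and $f\in U_g$. Suppose that $\lambda_c\ne0$ for some $c\ne0$.

Every non-zero quotient $L$ of $M$ has $H^1(C,L)=0$, so $g(L)=\hom(M,L)>0$. By \eqref{eq:inclusions} we have $c\in\Newt F_g$, and therefore $g\cdot c>0$.

Apply Lemma \ref{lem:complex} with $N=0$, and let $v=[C_0]=g+Bm$. Then $H^0(C_0,-)=0$, and every module $V$ satisfies
$$v(V)=\hom(V,M)-\dim H^1(C_0,V).$$
For a quotient $L$ of $M$ this gives $v(L)\le\hom(L,M)\le\hom(M,M)$. So $v\le\hom(M,M)$ on $\Newt F_g$. Moreover $v(M)=g\cdot m=\hom(M,M)$, so $H^1(C_0,M)=0$. Since $H^0(C_0,-)=0$, it follows that $H^1(C_0,V)=0$ for every submodule $V$ of a power of $M$.

Let $M'$ be the cokernel of a presentation in $U_{g+Bc}$. Let $V$ be the image of the map $M'\to M^r$ given by a basis of $\Hom(M',M)$. Then
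$$v(V)=\hom(V,M)=\hom(M',M)\ge(g+Bc)\cdot m .$$
Using the skew-symmetry of $B$, we get
$$v\cdot(c+\dv V)\ \ge\ (g+Bm)\cdot c+(g+Bc)\cdot m=g\cdot c+\hom(M,M)>\hom(M,M).$$
But $c+\dv V\in\Newt F_g$ by \eqref{eq:inclusions}, a contradiction.
\end{proof}

\begin{remark}
Under the present hypotheses, the second inclusion in \eqref{eq:inclusions} also follows by expanding the generic character in the theta basis and applying \cite[Theorem 1.1]{CMMM}. This is the argument used for the triangular basis in \cite{FL}. So Theorem \ref{thm:newton} can be obtained without (P1) and (P2).
\end{remark}

\begin{coro}
Let $Q$ be an ice quiver whose extended exchange matrix $\widetilde B$ has full rank and whose mutable part has a reddening sequence. A generic character is regular on $\overline{\mathcal A}$ if and only if the theta function with the same label is. The regular generic characters form a basis of $\mathcal O(\overline{\mathcal A})$.
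\end{coro}

\begin{proof}
For a label $p$ with mutable part $g$, the two functions are obtained from $z^pF_g$ and $z^p\Theta_g$ by the substitution $y^d\mapsto z^{\widetilde Bd}$. The order along a frozen divisor is the least exponent of the corresponding variable, so Theorem \ref{thm:newton} gives the first claim.

The generic characters form a basis of $\mathcal O(\mathcal A)$ by \cite{Qi}. Two of them have disjoint supports if their labels differ modulo $\widetilde B\Z^n$. So Theorem \ref{thm:indep} shows that a linear combination of them is regular only if each of its non-zero terms is.
\end{proof}

\section{Computation of Landau-Ginzburg potentials}

Let $Q$ be an ice quiver, $\ell$ a frozen vertex and $S$ a potential on $Q^\ell$.

\subsection{The tropicalized potential and the untruncated formula}

\begin{defi}
We say that $(Q^\ell,S)$ satisfies \emph{condition} (R) for a set $I$ of mutable vertices, possibly empty, if
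\begin{itemize}
\item $\Gamma_I$ has a reddening sequence and $S|_{\Gamma_I}$ is non-degenerate;
\item $\Pb(\ell)$ vanishes at all mutable vertices outside $I$.
\end{itemize}
In this case $f_S$ induces a presentation $f_I$ of weight $g|_I$ over the finite-dimensional algebra $\Lambda(\Gamma_I,S|_{\Gamma_I})$. We call $S$ \emph{general} if $f_I\in U_{g|_I}$.
\end{defi}

If $\Gamma$ has a reddening sequence, we can take for $I$ the set of all mutable vertices. Every non-degenerate potential on $\Gamma$ then extends to a general potential on $Q^\ell$ satisfying (R), whatever the arrows at $\ell$ are.

\begin{thm}\label{thm:main}
Suppose that $(Q^\ell,S)$ satisfies {\rm(R)}. Then $\Pb(\ell)$ is finite-dimensional and $W_\ell$ is a polynomial.
\begin{enumerate}
\item If $S$ is general, then
$$\Newt W_\ell=\Newt\big(F^\vee_{\Pb(\ell)}-1\big)=\operatorname{conv}\{\dv E\mid E\text{ is a non-zero quotient of }\Pb(\ell)\},$$
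and both polynomials have coefficient $1$ at every vertex.
\item We have $\End P(\ell)=\CC$ if and only if $P(\ell)$ is finite-dimensional and $W_\ell=F^\vee_{P(\ell)}-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The module $M=\rad\Pb(\ell)=\coker f_S$ is supported on $I$. So it equals $\coker f_I$ and is finite-dimensional. By Theorem \ref{thm:support}, $\Theta_g$ is a polynomial in the $y_i$ with $i\in I$. Now \eqref{eq:restrict} and Lemma \ref{lem:radical} give
$$W_\ell=y_\ell\,\Theta^{\Gamma_I}_{g|_I},\qquad F^\vee_{\Pb(\ell)}-1=y_\ell\,F^\vee_{\coker f_I}.$$
Thus (1) follows from Theorem \ref{thm:newton}(1) for $\Gamma_I$.

Suppose that $\End P(\ell)=\CC$. By Lemma \ref{lem:radical}, we have $P(\ell)=\Pb(\ell)$, and $\Hom(f_I,M)=\Hom(f_S,M)$ is surjective. Theorem \ref{thm:newton}(2) gives the formula. Conversely, if $P(\ell)$ is finite-dimensional and the formula holds, then $\dv P(\ell)$ is an exponent of $W_\ell$. So $P(\ell)$ is one-dimensional at $\ell$, which means that $\End P(\ell)=\CC$.
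\end{proof}

In particular, let $\Gamma$ have a reddening sequence, and choose a general potential on each $Q^\ell$. In the tropical coordinates $x$ corresponding to the variables $y_i$, the cone of \cite{GHKK,CMMM} is
$$\{W^{\mathrm{trop}}\ge0\}=\{x\mid x\cdot\dv E\ge0\text{ for every frozen $\ell$ and every quotient $E$ of }\Pb(\ell)\}.$$

\begin{coro}\label{cor:allseeds}
Let $(Q^\ell,S)$ be non-degenerate. If {\rm(R)} and $\End P(\ell)=\CC$ hold in one seed, then \eqref{eq:LdL} holds in every seed.
\end{coro}

\begin{proof}
It holds in the given seed by Theorem \ref{thm:main}. The theta function $W_\ell$ is invariant under $\mathcal X$-mutation. So is $F^\vee_{P(\ell)}$ when $P(\ell)$ is finite-dimensional, by \cite[Theorems 2.1 and 5.2]{LdL}, as explained in the proof of \cite[Theorem 6.5]{LdL}.
\end{proof}

An optimized seed is the case $I=\varnothing$ of this corollary.

\subsection{The correction terms}

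For $d\in\N^n$ choose a generic $\theta$ close to $g+Bd$. Let $\mathcal M_d$ be the moduli space of $\theta^d$-stable $\Lambda(Q^\ell,S)$-modules of dimension vector $(d,1)$.

\begin{thm}\label{thm:difference}
If $\Gamma$ has a reddening sequence and $S|_\Gamma$ is non-degenerate, then
$$F^\vee_{\Pb(\ell)}-1=W_\ell+\sum_{d\ne0}\chi(\mathcal M_d)\,y_\ell\,y^d\,\Theta_{g+Bd}.$$
If $Q^\ell$, with $\ell$ unfrozen, has a reddening sequence and $S$ is non-degenerate, then $W_\ell=F^\vee_{\Pb(\ell)}-1$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:linear} to the stability scattering diagram $\mathfrak E$ of $(Q^\ell,S)$. Then $\mathfrak E_0$ is the stability scattering diagram of $(\Gamma,S|_\Gamma)$, and $\alpha_d=\chi(\mathcal M_d)$. For $\theta$ in the negative orthant, \eqref{eq:cyclic} gives $c_d(\theta)=\chi(\Gr^{(d,1)}(\Pb(\ell)))$.

Under the first hypothesis, $\mathfrak E_0$ is equivalent to $\mathfrak D_\Gamma$ by Proposition \ref{prop:known}. Since $\mathcal M_0$ is a point, we get the first formula. Under the second hypothesis, $\mathfrak E$ itself is equivalent to $\mathfrak D_{Q^\ell}$, and the last claim of Lemma \ref{lem:linear} applies.
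\end{proof}

\section{The Kronecker and Markov quivers}

\subsection{The Kronecker quiver}

Let $\Gamma$ have two arrows $c_1,c_2:1\to2$. Add $k\ge1$ arrows $\ell\to1$ and $k$ arrows $2\to\ell$, so that $g=(k,-k)$. Mutation at $1$ or $2$ reproduces this ice quiver up to relabeling, so $\ell$ has no optimized seed. The theta functions in question are given by Chebyshev polynomials (see \cite[Section 1.4]{CMMM}):
$$\Theta_{(1,-1)}=1+y_1+y_1y_2,\qquad\Theta_{(2,-2)}=(1+y_1+y_1y_2)^2-2y_1y_2 .$$

\begin{ex}[The truncation is needed]
Let $k=1$ and $S=ac_1b$, where $b:\ell\to1$ and $a:2\to\ell$. The projective $P(\ell)$ has the basis $e_\ell,\,b,\,c_2b,\,ac_2b$. Hence
$$F^\vee_{\Pb(\ell)}-1=y_\ell(1+y_1+y_1y_2)=W_\ell,\qquad F^\vee_{P(\ell)}-1=W_\ell+y_\ell^2y_1y_2 .$$
\end{ex}

\begin{ex}[No module computes $W_\ell$]
Let $k=2$. For general $S$, the radical of $\Pb(\ell)$ is a sum of two indecomposable modules of dimension vector $(1,1)$. Hence $F^\vee_{\Pb(\ell)}-1=W_\ell+2y_\ell y_1y_2$. The extra exponent is the midpoint of an edge of $\Newt W_\ell$.

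Suppose that some finite-dimensional nilpotent representation $E$ of $Q^\ell$ had $F_E^\vee=1+W_\ell$. The linear terms show that the top of $E$ is the simple at $\ell$, and the highest term gives $\dv E=(2,2,1)$. So $\rad E$ is a Kronecker module of dimension vector $(2,2)$. Its quotients of dimension vector $(1,1)$ are the common zeros of two bilinear forms on $\mathbb P^1\times\mathbb P^1$. This set consists of one or two points, a line, a possibly reducible conic, or the whole surface. Its Euler characteristic is positive in every case. But $y_\ell y_1y_2$ does not occur in $W_\ell$, so no such $E$ exists.
\end{ex}

\subsection{The Markov quiver}

Let $\Gamma$ be the quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$, and add a single arrow $\ell\to1$. No cycle passes through $\ell$, so $\End P(\ell)=\CC$ and $\Pb(\ell)=P(\ell)$ for every potential. The function $W_\ell=y_\ell\Theta_{e_1}$ is a polynomial by \cite{Zh}. The vector $\delta=(1,1,1)$ satisfies $B\delta=0$. The obstruction below comes from the additional wall in $\delta^\perp$, which is studied in \cite{CMQ}.

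\begin{prop}
For every potential, $P(\ell)$ has a non-zero finite-dimensional quotient whose dimension vector lies outside $\Newt W_\ell$. So neither part of Theorem \ref{thm:main} holds for this ice quiver.
\end{prop}

\begin{proof}
Choose an exponent $d$ of $\Theta_{e_1}$ with $|d|$ maximal. We show that $P(\ell)$ has a quotient of dimension vector $(d+2\delta,1)$. The nilpotent representations of this dimension vector that are generated at $\ell$ form a projective variety. So the existence of such a quotient is a closed condition on finitely many coefficients of $S$. We may therefore assume that $S$ is a polynomial with general cubic part.

Let $\theta$ be generic in $\delta^\perp$, with $\theta_2,\theta_3<0$. The $\theta$-semistable representations of $\Gamma$ of dimension vector $\delta$ form a rank two vector bundle over $\mathbb P^1\times\mathbb P^1$. The nilpotent ones form its zero section. In fiber coordinates $\xi_1,\xi_2$ we have $\tr S=\xi_1\omega_1+\xi_2\omega_2+O(\xi^2)$, with general bilinear forms $\omega_1,\omega_2$. So $\tr S$ has exactly two critical points on the zero section, and both are non-degenerate. Lemma \ref{lem:dominate}(1) for $Q^\ell$ now gives $\mathfrak D^S=\Scat(q)$ with $q_{(\delta,0)}=2$.

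Let $q'$ agree with $q^0$, except that $q'_{(\delta,0)}=2$. Let $\mathfrak E$ be the classical limit of $\Scat(q')$. Since $B\delta=0$, the diagram $\mathfrak E_0$ is $\mathfrak D_\Gamma$ together with the central wall $(\delta^\perp,(1+y^\delta)^2)$. All exponents $p$ on a broken line starting with $z_1$ satisfy $p\cdot\delta=1$. If such a line ends in the negative orthant, it crosses $\delta^\perp$ exactly once, and a factor $y^\delta$ does not change its direction. Hence
$$\Theta^{\mathfrak E_0}_{e_1}=(1+y^\delta)^2\,\Theta_{e_1},$$
and this polynomial contains $y^{d+2\delta}$. We have $q'\le q$. The proof of Theorem \ref{thm:support}, with $q'$ in place of $q^0$, produces the required quotient.
\end{proof}

\end{document}
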